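\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The exact SU(3)-invariant vacuum structure\\[2mm] of new maximal supergravity}

\vskip 1cm
{\bf ABSTRACT}\\[2ex]
\begin{minipage}{13cm}\small
We solve the vacuum equations in the SU(3)-invariant sector of the $\omega$-deformed SO(8)-gauged maximal supergravities, and prove that there are exactly sixteen critical points for every $0<\omega<\pi/4$. The non-supersymmetric SU(3) branch, so far known only numerically, is obtained in closed form, together with the masses of all 70 scalars. We prove that it satisfies the Breitenlohner--Freedman bound for every $\omega$ and that its singlet masses add up to 12. The solution extends beyond the SO(8) theories. It reproduces the spectra of the two numerically known SU(3) vacua of dyonic ISO(7) supergravity, at two roots of an explicit octic, and loses stability further along at a root of a cubic.
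\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The SO(8) gauging of maximal supergravity \cite{dWN} belongs to a family of theories labelled by an electromagnetic phase $\omega$ \cite{DIT}. Most of what is known analytically about their vacua comes from sectors invariant under a subgroup of the gauge group. For $\omega=0$, the SU(3)-invariant sector was solved by Warner \cite{Warner}. For $\omega\neq0$, it was constructed by Borghese, Dibitetto, Guarino, Roest and Varela \cite{BDGRV}, following work on the G$_2$ sector \cite{DIT,BGR1}. They found the sixteen critical points in table~\ref{tab:vacua} and followed them numerically in $\omega$.

One of their branches has neither supersymmetry nor any symmetry beyond SU(3), and it is the only one whose masses depend on $\omega$. It resisted the algebraic methods of \cite{BDGRV}, where its stability was left open and its singlet masses were observed to sum to 12. Guarino subsequently derived the sector from the $\cN=8$ theory and studied the full spectrum of this branch numerically, finding no instability \cite{Guarino}. The branch also appears, as a stable point, in the numerical scan at $\omega=\pi/8$ of \cite{BFIS}. Two similar vacua of dyonic ISO(7) supergravity were found numerically in \cite{GV}; see also \cite{BFGP}. To our knowledge, there has been no closed form for this family and no proof that table~\ref{tab:vacua} is complete.

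\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
SUSY & Symmetry & Number & Solution\\
\hline\hline
$\cN=8$ & SO(8) & 1 & origin\\
$\cN=2$ & SU(3)$\times$U(1) & 2 & (\ref{N2})\\
$\cN=0$ & SO(7) & 4 & (\ref{edgefactor})\\
$\cN=0$ & SU(4) & 2 & (\ref{edgefactor})\\
$\cN=1$ & G$_2$ & 3 & (\ref{chizero})\\
$\cN=1$ & SU(3) & 1 & (\ref{chizero})\\
$\cN=0$ & G$_2$ & 1 & (\ref{chizero})\\
$\cN=0$ & SU(3) & 2 & (\ref{curve}), (\ref{solution})\\
\hline
\end{tabular}
\caption{\it The complete list of SU(3)-invariant critical points for each $0<\omega<\pi/4$.}
\label{tab:vacua}
\end{table}

In this paper we establish the following.
\begin{itemize}
\item[$i)$] For every $0<\omega<\pi/4$, the SU(3)-invariant potential has exactly the critical points of table~\ref{tab:vacua}, up to the gauge symmetry of the sector.
\item[$ii)$] The $\cN=0$, SU(3) branch is given by (\ref{curve}) and (\ref{solution}), in terms of rational functions of a parameter $x$ and one square root. The SO(8) theories correspond to the interval between two roots of the octic (\ref{octic}).
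\item[$iii)$] Its scalar masses are (\ref{charpoly}) and (\ref{masses}). The singlet masses sum to 12, and all 70 masses obey the Breitenlohner--Freedman (BF) bound \cite{BF} for every $\omega$.
\end{itemize}
No numerical search enters the proofs, and decimals are evaluations of closed formulae.

We borrow the idea of moving a critical point to the origin from \cite{DGR,DI}. It was used in \cite{BGR2} to follow SO(4)-invariant vacua through different gaugings. The new step is to describe the theory by three points in a plane, and to use the circle through them as a variable. The field equations then factorise, and the factor responsible for the $\cN=0$, SU(3) branch reduces to a linear system.

The paper is organised as follows. Section~\ref{sec:theory} puts the potential in covariant form. Section~\ref{sec:vacua} classifies its critical points and computes the singlet masses. Section~\ref{sec:spectra} gives the remaining masses and proves stability, and section~\ref{sec:outlook} contains an outlook. Three appendices treat a degenerate case, the sextet masses and some explicit expressions.

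\section{The $\cN=2$ theory in covariant form}\label{sec:theory}

The potential of \cite{BDGRV,Guarino} depends on two points $z$ and $\zeta\equiv\zeta_{12}$ of the unit disk. The points $\pm\zeta$, $\pm\bar\zeta$ are gauge equivalent and will be counted once. With unit gauge coupling,
\be
V=2e^{\mathcal K}\big(|DW|^2-3|W|^2\big)\,,\qquad \mathcal K=-3\log(1-|z|^2)-4\log(1-|\zeta|^2)\,.
\ee
Up to a constant phase, the superpotential can be written as
\be
3W=\sum_{i=1}^3v_i(z)\,Q_i(\zeta)^2\,,\qquad Q_i=\big(i(1+\zeta^2),\ 1-\zeta^2,\ 2\zeta\big)\,,
\ee
in terms of three cubics that add up to zero,
\be
v_3=3(e^{-i\omega}z+e^{i\omega}z^2)\,,\qquad v_{1,2}=-\tfrac12v_3\mp\tfrac32(e^{i\omega}+e^{-i\omega}z^3)\,.
\ee
We call them the weights, and denote their real span by $L$. With $\ell=e^{-i\omega}-e^{i\omega}z$, each weight satisfies
\be\label{ode}
v\,v''-\tfrac23v'^{\,2}+\ell\,v'-3\ell'v+3\ell^2=0\,.
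\ee
This equation is SU(1,1) covariant, because it involves only the Hessian of $v$, the Jacobian of $\ell$ and $v$, and $\ell^2$.

\subsection*{The potential at the origin}

Move an arbitrary point $(z,\zeta)$ to the origin with SU(1,1)$^2$. The polynomials become
\be
v_i=a_i+3\beta_iz+3\bar\beta_iz^2+\bar a_iz^3\,,\qquad \ell=g-\bar gz\,,\qquad Q_i=p_i+2u_i\zeta+\tilde p_i\zeta^2\,.
\ee
They are defined up to a U(1) under which $a_i$, $\beta_i$, $g$ have charges $3,1,1$. Equation (\ref{ode}) reads
\be\label{constraint}
a_i(2\bar\beta_i+\bar g)=(2\beta_i+g)(\beta_i-g)\,,\qquad |a_i|=|\beta_i-g|\,.
\ee
Two further invariant relations can be checked at $z=\zeta=0$:
\be\label{relations}
\im(a_i\bar a_j-3\beta_i\bar\beta_j)=0\,,\qquad u_iu_j-\tfrac12(p_i\tilde p_j+\tilde p_ip_j)=\delta_{ij}\,.
\ee
The numbers $\rho_i=u_i^2$ sum to one and encode the original value of $\zeta$,
\be\label{rho}
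\rho_1=-\frac{4(\re\zeta)^2}{(1-|\zeta|^2)^2}\,,\qquad \rho_2=-\frac{4(\im\zeta)^2}{(1-|\zeta|^2)^2}\,.
\ee
Write $\langle f\rangle=\sum\rho_if_i$ and define
\be
a=\langle a_i\rangle\,,\qquad\beta=\langle\beta_i\rangle\,,\qquad b=\beta-g\,,\qquad c=\beta+2g\,.
\ee
The mean $\langle v\rangle\in L$ is a coordinate on the hypermultiplet moduli. We also need the tensor $\Gamma=\langle v\rangle\otimes\langle v\rangle-\langle v\otimes v\rangle$, and its components
\be
s=|\beta|^2-\langle|\beta_i|^2\rangle\,,\qquad\tau=\beta^2-\langle\beta_i^2\rangle\,.
\ee
Since $\det\Gamma\propto\rho_1\rho_2\rho_3$, this tensor is positive definite precisely when two of the $\rho_i$ are negative. In the SO(8) theory, this means that both gauged U(1)'s are broken.

Expand $3W=\sum_k\binom4kq_k\zeta^k$, with $q_k=\sfa_k+3\sfb_kz+3\bar\sfb_{4-k}z^2+\bar\sfa_{4-k}z^3$. The second relation in (\ref{relations}) gives $q_2=\langle v\rangle$ and
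\be\label{qq}
q_1\odot q_3=\Gamma\,,\qquad q_0\odot q_4=4\Gamma-3q_2\otimes q_2+2\sum_iv_i\otimes v_i\,,\qquad q_0\wedge q_4=2\,q_1\wedge q_3\,,
\ee
where $\odot$ is the symmetrised product with weight one. The potential is $\cV\equiv\frac92V=3|\sfb_0|^2+4|\sfa_1|^2-3|\sfa_0|^2$. Using (\ref{constraint}), (\ref{relations}) and (\ref{qq}), it becomes
\be\label{pot}
\begin{aligned}
\cV&=|a|^2+3|\beta|^2-4\langle|\beta_i|^2\rangle-16\,\re(\bar g\beta)-10|g|^2\\
&=4s+|a|^2+2|b|^2-3|c|^2\,.
\end{aligned}
\ee
The derivative along $\bar z$ acts on $(a,\beta,\bar\beta,\bar a,g,\bar g)$ as $(0,a,2\beta,3\bar\beta,0,-g)$, and in the same way on each weight. With the average of (\ref{constraint}), this gives
\be\label{dz}
\bar\partial\cV=6\,(2\tau+a\bar b-bc)\,.
\ee

\subsection*{Recovering the theory}

Conversely, take three real cubics that sum to zero and satisfy (\ref{ode}) with $\ell\neq0$. Pass to a half-plane coordinate $t$ in which $\ell=1$. Comparing coefficients in (\ref{ode}) shows that each weight is either linear in $t$ or of the form
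\be\label{normal}
v_i=\tfrac32\big[A_i(t-e_i)^3-(t-e_i)\big]\,,\qquad A_i\neq0\,.
\ee
If no weight is linear, $\sum v_i=0$ forces the $e_i$ to be distinct and $A_i=\prod_{j\neq i}(e_i-e_j)^{-1}$. Affine maps of $t$ change only the overall scale of $(v_i,\ell)$, which is the gauge coupling.

The SO(8) theory has $(e_1,e_2,e_3)=(\tan2\omega,-\cot2\omega,0)$, for $e^{2i\omega}z=(t-i)/(t+i)$. Therefore the data describe a unique point of a unique theory with $0<\omega<\pi/4$ if and only if no weight is linear and the single positive $\rho_i$ belongs to the \emph{middle} weight, the one with the intermediate $e_i$. In the frame that places this point at $t=i$, one has $A_i\propto-I_i$ and
\be\label{Ie}
I_i=\re\big(a_i\bar g^3+3|g|^2\beta_i\bar g\big)\,,\qquad e_i=\im\big(a_i\bar g^3+|g|^2\beta_i\bar g\big)/I_i\,.
\ee
The middle weight is the one with $I_i>0$. Labelling so that $e_1>e_3>e_2$, the phase, the position and the cosmological constant at unit coupling are
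\be\label{dictionary}
\tan^22\omega=\frac{I_2}{I_1}\,,\qquad t=\frac{i-e_3}{\sqrt{(e_1-e_3)(e_3-e_2)}}\,,\qquad V_0=\frac29\,\cV\,\sqrt{\frac3{I_3}}\,.
\ee

We will also use the Wronskian $\sum_k\binom4kw_kt^k$ of $L$, and its cubic invariant $J=\det(w_{i+j})_{0\le i,j\le2}$. Its quadratic invariant vanishes by the first relation in (\ref{relations}), so it has a multiple root exactly when $J=0$. If the $e_i$ are the roots of $t^3+k_1t+k_0$, the Wronskian is proportional to $3t^4+6k_1t^2+12k_0t-k_1^2$. Then $J=-4k_1^3-27k_0^2\neq0$, and
\be\label{jinv}
\frac{(4-\sin^24\omega)^3}{4\sin^44\omega}=\frac{27\,(w_3^2-w_2w_4)^3}{J\,w_4^3}\,.
\ee
If instead the weights span a plane and one of them is linear, then $\sum v_i=0$ forces all three to have a common root, possibly at infinity. Hence $J=0$. For weights that span a plane, \emph{no weight is linear if and only if $J\neq0$}.

\section{Vacuum structure and spectra within the $\cN=2$ theory}\label{sec:vacua}

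At $\zeta=0$ one has $V=-6(1+|z|^2)/(1-|z|^2)$, whose only critical point is the SO(8) vacuum. It remains to treat the two edges $\rho_2=0$ and $\rho_1=0$, and the interior $\rho_1\rho_2\neq0$. On an edge, the transverse field equation holds by symmetry.

\subsubsection*{Vacua with an unbroken U(1)}

The edges are exchanged by $(z,\zeta,\omega)\to(-i\bar z,i\bar\zeta,\frac\pi4-\omega)$, so we take $\rho_2=0$. Put $z=(i-S)/(i+S)$ and
\be
T=\cot^{2/3}\omega\,,\qquad S=\sqrt T\,(X+iY)\,,\qquad R=X^2+Y^2\,,\qquad h=1-2\rho_1>1\,.
\ee
The potential is then
\be
\frac{V}{\sin\omega\cos\omega}=\frac{(h^2-1)(R^3-2X^3+1)}{2Y^3}-\frac{3\,[\,h(T+R/T)+T^{-2}+T^2R\,]}{Y}\,.
\ee

If $X=0$, the $h$ equation gives $h=3R(T^2+R)/[T(R^3+1)]$. The $Y$ equation then factorises, leaving two possibilities:
\be\label{edgefactor}
T^2=\frac{R(2-R^3)}{2R^3-1}\qquad\text{or}\qquad T^2=\frac{5R^3-1}{R^2(R^3-5)}\,.
\ee
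The first function is positive for $\frac12<R^3<2$, and the second for $R^3<\frac15$ or $R^3>5$. On each of these three intervals the function decreases from $\infty$ to $0$. The corresponding values $h^2=9R^3/[(2R^3-1)(2-R^3)]$ and $h^2=9(R^3-1)^2/[(R^3-5)(5R^3-1)]$ exceed one. This gives one SU(4) point and two SO(7) points for each $\omega$.

If $X\neq0$, let $P_1=(R^2-X)/Y^2$ and $P_2=(1-XR)/Y^2$. The $X$ and $Y$ equations are
\be
(h^2-1)P_1=2(h/T+T^2)\,,\qquad(h^2-1)P_2=2(hT+T^{-2})\,.
\ee
By the definition of $P_{1,2}$, we have $X=(1-P_1P_2)/(P_1+P_2^2)$ and $R=(P_1^2+P_2)/(P_1+P_2^2)$. The $h$ equation, $h(RP_1+P_2+2X)=3(T+R/T)$, thus becomes
\be
(1-P_1P_2)\,(h^3-3h-T^3-T^{-3})=0\,.
\ee
The first factor is non-zero because $X\neq0$. The only solution with $h>1$ is the $\cN=2$ point of \cite{BDGRV},
\be\label{N2}
h=T+T^{-1}\,,\qquad X+iY=e^{2\pi i/3}\,.
\ee
Each edge therefore carries exactly four critical points.

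\subsubsection*{The field equations in the interior}

Appendix~\ref{app:collinear} shows that there is no interior critical point at which the $\beta_i$ are collinear. We can therefore use $\beta$ as a complex coordinate on $L$, so that $\Gamma>0$ means $s>|\tau|$. By (\ref{relations}),
\be\label{munu}
a_i=\mu\beta_i+\nu\bar\beta_i\,,\qquad|\mu|^2-|\nu|^2=3\,,\qquad3\beta=\bar\mu a-\nu\bar a\,.
\ee
The Wronskian is proportional to $-\nu+2\mu z+6z^2+2\bar\mu z^3-\bar\nu z^4$, for which
\be
2J=\Delta\equiv1+3|\nu|^2+\re(\nu\bar\mu^2)\,.
\ee

Let $\beta_0$ be the centre of the circle through the $\beta_i$. Because $\sum\beta_i=0$, the differences $\xi_i=\beta_i-\beta_0$ are the roots of
\be\label{cubic}
p(\xi)=\xi^3+3\beta_0\xi^2+\tfrac32\bar\beta_0r\,\xi+\tfrac18|r|^2r\,,
\ee
for some complex $r$ with $|\xi_i|=|r|/2$. Conversely, such a cubic has three distinct roots on this circle if and only if its discriminant satisfies
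\be
\fD\equiv|r|^4-24|r|^2|\beta_0|^2-48|\beta_0|^4+64\,\re(\beta_0^3\bar r)>0\,.
\ee
Averaging $|\xi_i|^2=|r|^2/4$ and $p(\xi_i)/\xi_i=0$ gives
\be\label{stau}
s=|\beta-\beta_0|^2-\tfrac14|r|^2\,,\qquad2\tau=2(\beta-\beta_0)(\beta+2\beta_0)+r(\bar\beta+2\bar\beta_0)\,.
\ee

With $\bar\xi=|r|^2/(4\xi)$, the first equation in (\ref{constraint}) becomes a quartic in $\xi$. It must equal $p(\xi)(\nu\bar r-2\xi)$, as the leading and constant terms show. Setting $\varepsilon=2\beta_0+g$, the coefficients of $\xi^3$ and $\xi$ give
\be\label{k12}
\nu\bar r=\varepsilon+\mu\bar\varepsilon\,,\qquad2\mu\beta_0-4\nu\bar\beta_0+\nu\bar\varepsilon+r=0\,.
\ee
The coefficient of $\xi^2$ adds nothing: it follows on eliminating $|r|^2$ with the conjugate of the second equation and using the first.

On the circle, $|\beta_i|^2$ is affine in $\beta_i$. The hypermultiplet equation from (\ref{pot}) is thus $\bar\mu a=2\beta_0+4g$. In terms of $\chi=\varepsilon-b$, this equation together with (\ref{munu}) and (\ref{k12}) reads
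\be\label{system}
\begin{aligned}
\bar\mu a&=c+\chi\,,&\qquad\nu\bar r&=b+\chi+\mu(\bar b+\bar\chi)\,,\\
\nu\bar a&=\chi-2b\,,&a-r&=2\mu\chi-\nu(2\bar\chi+\bar b)\,.
\end{aligned}
\ee
Now $2(\beta-\beta_0)=c-\chi$ and $\beta+2\beta_0=2b+\chi$. Insert (\ref{stau}) in (\ref{dz}), and eliminate $c$ using $\bar\mu a\,\varepsilon=r(\bar\chi-2\bar b)-a\bar\varepsilon$. The remaining field equation takes the form
\be\label{factor}
\bar\chi\,(2r-a)=\chi\,(2\chi+3b)\,.
\ee
This separates the solutions with $\chi=0$ from those with $\chi\neq0$.

The steps can be reversed. A solution of (\ref{system}) and (\ref{factor}), with $|\mu|^2-|\nu|^2=3$ and $\fD>0$, defines weights obeying the first equation in (\ref{constraint}). The second follows by taking moduli wherever $2\beta_i+g\neq0$. This holds generically on each branch below, so the second equation holds everywhere by continuity.

For the singlet masses, vary $z$ and let $\beta\to\beta+\delta$, $a\to a+\alpha$ with $\alpha=\mu\delta+\nu\bar\delta$. From (\ref{pot}), (\ref{dz}) and (\ref{stau}), the second-order term is
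\be\label{hessian}
\begin{aligned}
\cV_2={}&6\,(8s+|a|^2-|c|^2)|z|^2+24\,\re\big[(\mu\tau+\nu s)\bar z^2\big]+|\alpha|^2+3|\delta|^2\\
&+12\,\re\big[\bar z\big((3b+\chi)\delta+(r+a)\bar\delta+\bar b\alpha\big)\big]\,.
\end{aligned}
\ee
Write $\sfb_{1,3}=\delta_1\pm i\delta_2$ and $\delta=2(\delta_1\varphi_1+\delta_2\varphi_2)$ with real $\varphi_{1,2}$. The kinetic metric is then $3|z|^2+\varphi_1^2+\varphi_2^2$. An eigenvalue $M$ of $\cV_2$ with respect to it gives a mass $m^2=3M/|\cV|$ in units of the AdS radius. We use these units for all masses unless stated otherwise.

\subsubsection*{Counting the solutions at fixed $\omega$}

Consider an open interval of a branch on which $\Gamma>0$, $\fD>0$, $\Delta\neq0$ and (\ref{hessian}) is non-degenerate. Suppose that at one of its points the positive $\rho_i$ belongs to the middle weight. By continuity and section~\ref{sec:theory}, the whole interval consists of vacua of SO(8) theories. By the implicit function theorem, $\omega$ is strictly monotonic along it. Two kinds of endpoint will occur.
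\begin{itemize}
\item $\fD=0$ and $\Delta\neq0$. Two weights merge, so some weight is linear and $w_4=0$. The Wronskian has simple roots, so $w_3\neq0$. Then (\ref{jinv}) gives $\sin4\omega\to0$.
\item $\Delta=0$, $\fD>0$ and $|\nu|\neq1$. Some weight is linear. Not all are, since the Wronskian would then be a fourth power, which requires $|\nu|=1$. So exactly one $I_i$ vanishes, and $\sin^24\omega=4I_1I_2/I_3^2\to0$. The middle weight has the largest $|I_i|$ and keeps its role across such a point.
\end{itemize}
\emph{An interval bounded by such points contains exactly one vacuum for each $0<\omega<\pi/4$.}

\subsubsection*{$\mathrm{G}_2$-invariant vacua and $\mathrm{SU}(3)$-invariant vacua with $\cN=1$}

Let $\chi=0$. If $b=0$, then $a\neq0$ because $g\neq0$, and (\ref{system}) gives $\nu=0$. Otherwise we set $b=1$, using the U(1) and the overall scale. Equations (\ref{system}) then give $\mu=|\nu|^2-3$, and $|\mu|^2=|\nu|^2+3$ leaves $|\nu|^2=1$ or $6$. There are three circles of solutions:
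\be\label{chizero}
\begin{array}{c|ccccc|cc|c}
|\nu|^2&\mu&b&a&c&r&s&\tau&\fD\\ \hline
0&\sqrt3&0&\sqrt3g&3g&\sqrt3g&3/2&0&-12-8\sqrt3\,\re g^2\\
1&-2&1&-2\nu&4\nu&-\nu&15/4&3\nu&(64\,\re\nu-61)/3\\
6&3&1&-\nu/3&-\nu&2\nu/3&5/6&-\nu/3&-(12+32\,\re\nu)/81
\end{array}
\ee
In the first row $|g|=1$, with $g\sim-g$. All three have $s>|\tau|$.

The phase that parametrises each circle can be removed from (\ref{hessian}) by rotating $z$ and $\delta$. This explains why their singlet masses do not depend on $\omega$. The masses are, respectively,
\be
\{6,6,-1,-1\}\,,\qquad\{4\pm\sqrt6,\,4\pm\sqrt6\}\,,\qquad\{4\pm\sqrt6,\,-\tfrac16(11\pm\sqrt6)\}\,,
\ee
and none vanishes.

On each circle, $\fD>0$ selects a single arc. Its midpoint is invariant under a reflection of the disk that exchanges the outer weights. There $\omega=\pi/8$, and the positive $\rho_i$ must belong to the middle weight. Equation (\ref{dictionary}) gives $V_0=-10.170$, $-6\sqrt3$ and $-7.040$ at the three midpoints. These are the $\cN=0$ G$_2$, $\cN=1$ SU(3) and $\cN=1$ G$_2$ branches of \cite{BDGRV}.

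On the three circles, $\Delta$ equals $1$, $4+4\re\nu$ and $19+9\re\nu$. It has no zero on the first two arcs, and its two zeros divide the third arc into three intervals. Hence there are exactly $1+1+3$ vacua with $\chi=0$ for each $\omega$.

\subsubsection*{$\mathrm{SU}(3)$-invariant non-supersymmetric vacua}

Let $\chi\neq0$ and set $\chi=1$. Equation (\ref{factor}) gives $2r=a+2+3b$. With $\eta=\mu-\nu$, the last three equations in (\ref{system}) become
\be
\nu\bar a=1-2b\,,\qquad\nu\bar b=1+4b+2\eta(1+\bar b)\,,\qquad a=-5b-4\eta\bar b\,.
\ee
In particular $b\neq0$. Introduce $w=1/b$, $\lambda=\eta\bar b/b$ and $\Lambda=|\lambda|^2$. After eliminating $a$ and $\nu$, what remains of these equations and of $|\mu|^2-|\nu|^2=3$ is
\be\label{linear}
\begin{aligned}
(3+2\bar\lambda)w+(5\lambda+4\Lambda)\bar w+9+5\lambda+8\bar\lambda+4\Lambda&=0\,,\\
2\,\re(\bar\lambda w)+4\Lambda\,\re w+5\Lambda+8\,\re\lambda-3&=0\,.
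\end{aligned}
\ee
These are three real \emph{linear} equations for $w$. In their $3\times3$ determinant, all higher powers of $\re\lambda$ cancel once $(\im\lambda)^2$ is expressed through $\Lambda$. The compatibility condition is
\be
(40\Lambda^2-90\Lambda+18)\,\re\lambda+16\Lambda^3-3\Lambda^2-72\Lambda+27=0\,.
\ee
The two polynomials in $\Lambda$ have no common root. Put $\Lambda=2+x$ and
\be
B=1-35x-20x^2\,,\qquad U=7+31x+16x^2\,,\qquad K=1-54x-39x^2-16x^3\,.
\ee
The general solution is
\be\label{curve}
\begin{aligned}
\lambda&=\frac{-1+108x+93x^2+16x^3\pm i\sqrt{(1+x)UK}}{2B}\,,\\[1mm]
w&=\frac{3x(5x-11)}{B}-\frac{6i(1+5x)}{U}\,\im\lambda\,.
\end{aligned}
\ee
No solutions are lost in this step. For $\im\lambda\neq0$, the real parts of (\ref{linear}) determine $w$ unless $\Lambda=3/10$, where the square root is not real. For real $\lambda$, they are compatible only if $(\lambda+1)(4\lambda^3+3\lambda^2-6\lambda-9)=0$. This gives $\im w=0$ and the points $x=-1$ and $K=0$ of (\ref{curve}).

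All other quantities follow:
\be\label{solution}
\begin{gathered}
b=1/w\,,\qquad a=-(5+4\lambda)b\,,\qquad c=-(2+4\Lambda+5\bar\lambda)\bar b\,,\qquad r=1-(1+2\lambda)b\,,\\
\nu=(1-2b)/\bar a\,,\qquad\mu=\nu+\lambda b/\bar b\,,\qquad\beta_0=\tfrac16(3+4b-c)\,,\qquad g=\tfrac13(c-b)\,.
\end{gathered}
\ee
The weights are given by the roots of (\ref{cubic}), and $\omega$, $z$, $\zeta$ and $V_0$ by (\ref{rho}) and (\ref{dictionary}). The two signs in (\ref{curve}) are related by $\omega\to\frac\pi4-\omega$.

The square root is real on two intervals. One lies in $x\le-1$. The other runs from the larger root of $U$ to the real root $x_*\approx0.018275$ of $K$. On both $B>0$. Define
\be
F=1-8x-11x^2+126x^3\,,\qquad\kappa=\frac U{9F}\,,\qquad N=(1+x)(7+11x)\,.
\ee
Substitution gives
\be\label{invariants}
\begin{aligned}
|b|^2&=\kappa B\,,&s&=9\kappa(1+x)(2+x)\,,\\
|a|^2&=\kappa(37+181x+160x^2)\,,\quad&s^2-|\tau|^2&=\tfrac{81}2\kappa^2(1+x)(1+5x)U\,,\\
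|c|^2&=\kappa(100+235x+151x^2)\,,&1-|\nu|^2&=6(1+x)(1+5x)/U\,,
\end{aligned}
\ee
and $\cV=-27\kappa N$. Since $\kappa>0$, the condition $s>|\tau|$ holds precisely for
\be\label{range}
-\tfrac15<x\le x_*\,.
\ee
In this range $|\nu|<1$, so $\Delta\ge(1-|\nu|)^3>0$.

The discriminant, computed from the expressions in appendix~\ref{app:explicit}, is $\fD=4U^3P(x)/(243F^4)$, with
\be\label{octic}
\begin{aligned}
P(x)={}&7-2653x-226095x^2-1021601x^3+3365243x^4+24232137x^5\\
&+37702795x^6+21513077x^7+5976162x^8\,.
\end{aligned}
\ee
By Descartes' rule, $P$ has at most two positive roots. As $P(0)>0$ and $P$ is negative at $0.003$ and at $0.02$, exactly one lies in (\ref{range}). The polynomial $(5+y)^8P(-1/(5+y))$ has one sign change (appendix~\ref{app:explicit}), so $P$ has exactly one root in $(-\frac15,0)$. Therefore $\fD>0$ if and only if
\be\label{so8range}
x_-<x<x_+\,,\qquad x_-\approx-0.014856\,,\qquad x_+\approx0.002216\,.
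\ee

The mass matrix following from (\ref{hessian}) is written out in appendix~\ref{app:explicit}. The four quantities $y=Nm^2$ are the roots of
\be\label{charpoly}
y^4-12Ny^3+\sigma_2y^2-\sigma_3y+\sigma_4=0\,,
\ee
where
\be
\begin{aligned}
\sigma_2&=4(1+x)(413+1767x+3111x^2+2269x^3)\,,\\
\sigma_3&=192(1+x)^2(1+5x)(-40+57x+618x^2+553x^3)\,,\\
\sigma_4&=64(1+x)(1+5x)\big(-1981-4326x+x^2f(x)\big)\,,\\
f&=39861+199052x+404349x^2+350010x^3+86123x^4\,.
\end{aligned}
\ee
The cubic term proves the sum rule $\sum m^2=12$. On (\ref{range}) one has $0\le x^2f<650$, and hence $\sigma_4<0$. For $x<0$, this bound follows from $0<f\le39861-118182|x|$. The Hessian is thus non-degenerate.

It remains to locate the middle weight at one point. At $x=0$, with the lower sign in (\ref{curve}), we have $\lambda=-\frac12(1+i\sqrt7)$ and $g=\frac1{18}(35-13i\sqrt7)$. The cubic (\ref{cubic}) can be solved explicitly:
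\be
\beta_3=\tfrac19(7-2i\sqrt7)\,,\qquad\beta_{1,2}=-\tfrac12\beta_3\pm\tfrac7{12}(\sqrt7+i)\,,\qquad\rho_{1,2}=-1\mp\tfrac1{\sqrt7}\,,\qquad\rho_3=3\,.
\ee
Equation (\ref{Ie}) gives $I_3=7^5/3^6>0$, as required. We obtain the exact vacuum
\be
\cos4\omega=\frac{211}{98\sqrt7}\,,\qquad t=\frac{-\sqrt3+7i\sqrt{21}}{86}\,,\qquad V_0=-18\sqrt{\frac37}\,.
\ee
The counting argument now applies to (\ref{so8range}), once for each sign. There are exactly two such vacua for each $\omega$. The total is $1+8+5+2=16$, which proves that table~\ref{tab:vacua} is complete.

\section{Spectra in the full $\cN=8$ theory}\label{sec:spectra}

Under SU(3), the 70 scalars split into six singlets, two octets, two copies of $\mathbf6\oplus\bar{\mathbf6}$ and four copies of $\mathbf3\oplus\bar{\mathbf3}$. We obtain the octet and sextet masses from a larger truncation, and the triplet mass from the trace of the mass matrix.

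\subsection*{The seven-chiral truncation}

The $\mathbb Z_2^3$-invariant sector is an $\cN=1$ model on seven unit disks \cite{BFP}. Its $\omega$-deformed superpotential \cite{FP} is, after relabelling,
\be
W=(e^{i\omega}+e^{-i\omega}z_1z_2z_3)(1+y_1y_2y_3y_4)+\sum_{k=1}^3(e^{-i\omega}z_k+e^{i\omega}z_iz_j)(y_ky_4+y_iy_j)\,,
\ee
where $\{i,j,k\}=\{1,2,3\}$. The SU(3) sector is $z_k=z$, $y_j=\zeta$. The differences of the $z_k$ belong to the octets, and those of the $y_j$ to the sextets.

After moving an SU(3)-invariant point to the origin, the derivatives of $3W$ are the coefficients of the $q_k$, with one exception. The derivative along $(z_k,y_i,y_j)$ is $c$ if this triple appears in $W$, and $b$ otherwise. Indeed, their weighted mean is $\beta=(c+2b)/3$, and their difference is the leading component of the doublet $3\ell$.

As $W$ is multilinear, the second derivatives of $V$ at the origin are $\partial_I^2V=0$ and, for $I\neq J$,
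\be
\begin{aligned}
\tfrac12\partial_I\bar\partial_IV&=\textstyle\sum_K\big(|W_{IK}|^2+|W_K|^2\big)-3|W_I|^2-2|W|^2\,,\\
\tfrac12\partial_I\bar\partial_JV&=\textstyle\sum_KW_{IK}\overline W_{JK}-W_I\overline W_J\,,\\
\tfrac12\partial_I\partial_JV&=\textstyle\sum_KW_{IJK}\overline W_K-W_{IJ}\overline W\,.
\end{aligned}
\ee
In the normalisation $m^2=3M/|\cV|$, the differences have eigenvalues
\be\label{M86raw}
\begin{aligned}
M_{\mathbf8}&=|\sfb_0|^2+|\sfb_4|^2+4|\sfa_1|^2-2|\sfa_0|^2\pm|\sfa_4\sfb_0-\sfa_0\sfb_4+4\sfa_1\sfb_3|\,,\\
M_{\mathbf6}&=|a|^2+3|\sfb_0|^2+2|\sfa_1|^2-2|\sfa_0|^2\pm|H|\,,
\end{aligned}
\ee
with $H=2\sfa_1\bar\sfa_3+3\bar\beta\sfb_0-\bar a\sfa_0$.

To simplify these, use (\ref{qq}) with $\sum|\beta_i|^2=\frac34|r|^2-3|\beta_0|^2$, together with the relation $3|a|^2=|c+\chi|^2-|\chi-2b|^2$ from (\ref{system}). This gives
\be\label{a0}
\begin{aligned}
\tfrac12(|\sfb_0|^2+|\sfb_4|^2)&=2|c|^2-3|a|^2-8|b|^2-2s\,,\\
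|\sfa_{0,4}|^2&=3|c|^2-2|a|^2-10|b|^2-2s\pm6\sqrt{s^2-|\tau|^2}\,.
\end{aligned}
\ee
The antisymmetric parts cancel in (\ref{M86raw}), leaving
\be\label{M86}
M_{\mathbf8}=4s+2|a|^2-2|c|^2\pm4|\mu\tau+\nu s|\,,\qquad M_{\mathbf6}=-2|a|^2-6|b|^2\pm|H|\,.
\ee
The splittings are evaluated in appendix~\ref{app:sextet}.

\subsection*{The triplets}

The gravitino mass matrix $\mathcal A_1$ is diagonal in the seven-chiral sector. Its entries are $W$ and the derivatives along the seven quartic monomials of $W$. Their moduli are $|\sfa_0|/3$, $|\sfa_4|/3$ and six times $|c|/3$.

The trace of the un-normalised scalar mass matrix is an SU(8) invariant quadratic in the T-tensor. It is therefore a combination of $V$ and $|\mathcal A_1|^2$. The SO(8) and SO(7) spectra of \cite{BDGRV} give $(V,|\mathcal A_1|^2,\mathrm{Tr})\propto(-6,8,-280)$ and $(-40,72,-1344)$. Hence
\be
\mathrm{Tr}=84V+28|\mathcal A_1|^2\,.
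\ee
When the unbroken group is SU(3), two singlets and three copies of $\mathbf3\oplus\bar{\mathbf3}$ are Goldstone bosons. Subtract (\ref{M86}) and the singlet trace $4(12s+2|a|^2-|b|^2-|c|^2)$ that follows from (\ref{hessian}). The remaining triplet has
\be
M_{\mathbf3}=28s+6|a|^2+6|b|^2-8|c|^2\,.
\ee
As a check, the second row of (\ref{chizero}) gives $m^2_{\mathbf8}=0,-2$ and $m^2_{\mathbf3}=7/9$, as found in \cite{BDGRV}.

\subsection*{$\bullet$ $\mathrm{SU}(3)$-invariant vacua with $\cN=0$}

Besides the singlets (\ref{charpoly}) and twenty Goldstone bosons, the spectrum is
\be\label{masses}
\begin{aligned}
m^2_{\mathbf8}&=\frac{-6(1-x^2)\pm4\sqrt{(1+x)\,c_8}}{N}&&(\times8)\,,\\
m^2_{\mathbf6}&=\frac{-8(10+19x+25x^2)\pm12\sqrt{3(1+x)\,c_6}}{9N}\quad&&(\times12)\,,\\
m^2_{\mathbf3}&=-\frac{4(17+62x+29x^2)}{9N}&&(\times6)\,,
\end{aligned}
\ee
where
\be
c_8=1-39x-168x^2-64x^3\,,\qquad c_6=1-39x-141x^2-37x^3\,.
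\ee
With both U(1)'s broken, the only possible enhancement of SU(3) is G$_2$, which would make the octets and sextets degenerate. This never happens, since their mean masses differ by $(26+152x+254x^2)/(9N)>0$.

The gravitino masses follow from (\ref{a0}):
\be
\frac{20+71x+35x^2\pm3\sqrt{2(1+x)(1+5x)U}}{N}\quad(\times1)\,,\qquad\frac{100+235x+151x^2}{9N}\quad(\times6)\,.
\ee
On (\ref{so8range}) they all exceed the supersymmetric value $1$, so supersymmetry is completely broken.

We now compare the scalar masses with the BF bound $m^2\ge-9/4$ on the whole range (\ref{range}).
\begin{itemize}
\item The lighter octet satisfies the bound if and only if
\be\label{threshold}
1265+21099x+67731x^2+31513x^3\ge0\,.
\ee
This cubic is convex on (\ref{range}), negative at $x=-0.2$ and $x=-0.08$, and positive at $x=-0.07$. So it has a single root $x_c\approx-0.0795$ there, and the condition is $x\ge x_c$. For the other modes we may assume $-0.08\le x\le0.02$.
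\item The lighter sextet satisfies the bound if $247+850x+91x^2\ge48\sqrt{3(1+x)c_6}$. The left side is at least $179$. The right side is below $151$, since $(1+x)c_6<3.25$.
\item The triplet obeys $m^2_{\mathbf3}=-\frac32+(15|a|^2+81|b|^2)/(8|\cV|)>-\frac32$.
\item The hypermultiplet block of (\ref{hessian}) is positive and $\sigma_4<0$, so exactly one singlet mass is negative. Bounding each factor separately gives $\sigma_2/N^2>20$, $\sigma_3/N^3>-46$ and $\sigma_4/N^4>-134$. At $m^2=-9/4$, the polynomial (\ref{charpoly}) divided by $N^4$ therefore exceeds $162+101-104-134>0$. The negative mass lies above the bound.
\end{itemize}
All 70 scalars thus satisfy the BF bound precisely for $x_c\le x\le x_*$. This interval contains (\ref{so8range}), so \emph{the branch is stable for every $0<\omega<\pi/4$}.

\subsection*{Beyond the SO(8) gaugings}

The T-tensor is linear in the $q_k$ and $g$. By (\ref{b0}) and appendix~\ref{app:explicit}, these are analytic along the curve throughout (\ref{range}). The quadratic constraints and the field equations hold on (\ref{so8range}), and so they hold on all of (\ref{range}). We therefore have a single family of AdS vacua of maximal supergravity that continues past the values where $\omega$ reaches $0$ or $\pi/4$. Table~\ref{tab:masses} shows some of its members.

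\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$x$ & lowest singlet & octets & sextets & triplet\\
\hline\hline
$x_*$ & $-1.237$ & $-1.082,\ -0.554$ & $-1.411,\ -1.100$ & $-1.100$\\
$x_+$ & $-1.264$ & $-1.396,\ -0.309$ & $-1.582,\ -0.954$ & $-1.082$\\
$0$ & $-1.268$ & $-10/7,\ -2/7$ & $(-80\pm12\sqrt3)/63$ & $-68/63$\\
$x_-$ & $-1.284$ & $-1.623,\ -0.159$ & $-1.707,\ -0.860$ & $-1.061$\\
$-1/5$ & $0$ & $-3,\ 0$ & $-8/3,\ -2/3$ & $-2/3$\\
\hline
\end{tabular}
\caption{\it Scalar masses along the non-supersymmetric family, from (\ref{charpoly}) and (\ref{masses}).}
\label{tab:masses}
\end{table}

The spectrum at $x_*$ is that of the real SO(7,1) solution in \cite{BDGRV}. Those at $x_+$ and $x_-$ are the spectra of the ISO(7) vacua of \cite{GV}, labelled P23413628 and P23456778 in \cite{BFGP}. As $x\to-1/5$, one U(1) is restored and the singlet masses tend to $6,6,0,0$. The limiting spectrum is that of an SU(3)$\times$U(1) member of the non-supersymmetric S-fold family of \cite{GST}. We identify these gaugings only by comparing spectra; results $i)$--$iii)$ do not depend on the identifications.

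\section{Outlook}\label{sec:outlook}

We have determined the SU(3)-invariant vacua of the $\omega$-deformed SO(8) theories analytically. The factorised equation (\ref{factor}) separates three circles with constant singlet masses from the curve (\ref{curve}), along which the masses vary. The variation with $\omega$ observed in \cite{BDGRV} is small because the SO(8) theories occupy only the short interval (\ref{so8range}) of this curve. Further along, an octet crosses the BF bound at $x_c$. Vacua with less symmetry may branch off wherever a non-Goldstone mass vanishes, and the spectrum (\ref{masses}) gives a way to search for such points.

Our stability statement is perturbative and concerns the 70 scalars of the four-dimensional theory. The ISO(7) vacua uplift to massive IIA supergravity, where Kaluza--Klein modes must also be considered \cite{GMS}. The exact expressions at $x_\pm$ could serve as input for that problem. It would also be interesting to see whether the SO(3)-invariant sectors admit a similar description.

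\appendix

\section{Collinear weights}\label{app:collinear}

Suppose that the $\beta_i$ are collinear. They sum to zero, so a U(1) rotation makes them real. By (\ref{relations}), $a_i=e^{i\phi}\alpha_i$ with real $\alpha_i$, and $(\alpha,\beta)$ are coordinates on $L$. We have $\sin\phi\neq0$, since otherwise all weights would vanish at $z=-1$, contradicting $J\neq0$.

Write $g=g_1+ig_2$. The first equation in (\ref{constraint}) gives
\be
\begin{aligned}
2\sin\phi\;\alpha_i\beta_i&=-\alpha_i\,\im(e^{i\phi}\bar g)-g_2\beta_i-2g_1g_2\,,\\
2\beta_i^2&=2\cos\phi\;\alpha_i\beta_i+\alpha_i\,\re(e^{i\phi}\bar g)+g_1\beta_i+g_1^2-g_2^2\,.
\end{aligned}
\ee
These express $\langle\beta_i^2\rangle$ as an affine function of $(\alpha,\beta)$. Extremising (\ref{pot}) then yields
\be
g_2=\alpha\sin\phi\,,\qquad\beta=3g_1-\tfrac13\alpha\cos\phi\,.
\ee
By (\ref{dz}) and the average of (\ref{constraint}), the $z$ equation implies both $2\tau=bc-a\bar b$ and $2(a\bar\beta-\langle a_i\bar\beta_i\rangle)=a\bar c-b^2$. Here $\tau$ is real, which requires $\alpha(3g_1+\alpha\cos\phi)=0$. Likewise, $e^{-i\phi}(a\bar c-b^2)$ must be real.

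If $\alpha=0$, its imaginary part is $4g_1^2\sin\phi$, which is non-zero because $g\neq0$. If $\alpha\neq0$, then $b=-\alpha e^{i\phi}$ and the imaginary part is $-3\alpha^2\sin\phi\neq0$. There is therefore no such critical point.

\section{The sextet and octet splittings}\label{app:sextet}

For any $f_i$ with $\langle f\rangle=0$, the second relation in (\ref{relations}) gives
\be
\sfb_0\sum_if_iu_i\tilde p_i=-\sum_i(2\beta_i+\beta)f_iu_ip_i\,.
\ee
Take $f_i=\bar\beta_i-\bar\beta$ and $f_i=\beta_i-\beta$. Reducing the quadratic terms with the circle equation and (\ref{cubic}), one finds
\be
\sfb_0\bar\sfb_1=(\bar c-\bar\chi)\sfb_1-(2b+\chi)\bar\sfb_3\,,\qquad\sfb_0\sfb_3=(2b+\chi)\sfb_1+r\bar\sfb_3\,.
\ee
Since $2s=|\sfb_1|^2+|\sfb_3|^2$, it follows that
\be\label{b0}
2s\,\sfb_0=(\bar c-\bar\chi)\sfb_1^2+r\bar\sfb_3^2\,,\qquad2s\,\sfb_4=(\bar c-\bar\chi)\sfb_3^2+r\bar\sfb_1^2\,.
\ee
Moreover $\sfa_k=\mu\sfb_k+\nu\bar\sfb_{4-k}$, so that (\ref{munu}) and (\ref{system}) give
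\be
H=2\sfa_1\bar\sfa_3-(\bar\chi-2\bar b)\sfb_0-(\chi-2b)\bar\sfb_4\,.
\ee

Now set $\chi=1$ and $\cP=3\bar b(a+b)-4i\,\im b$. Using (\ref{system}) and (\ref{factor}),
\be
\begin{gathered}
H\bar\sfb_1=-\bar\cP\,\sfb_1-4i(\im b)\,\bar\sfb_3\,,\qquad H\sfb_3=-\cP\,\bar\sfb_3+4i(\im b)\,\sfb_1\,,\\
4\bar\mu(\mu\tau+\nu s)=-3\cP\,.
\end{gathered}
\ee
Subtracting the squared moduli of the first two equations gives $|H|^2=|\cP|^2-16(\im b)^2$. On (\ref{curve}), these results become
\be
|H|^2=432\,\kappa^2(1+x)\,c_6\,,\qquad|\mu\tau+\nu s|^2=81\,\kappa^2(1+x)\,c_8\,.
\ee

\section{Explicit expressions along the curve}\label{app:explicit}

We take the upper sign in (\ref{curve}), and abbreviate $l=1+x$, $e=1+5x$ and $d=23+23x+8x^2$. The quantities entering $\fD$ are
\be
\begin{aligned}
-36F\beta_0&=17+1615x+6267x^2+1453x^3+368x^4+i(7+23x)\sqrt{lUK}\,,\\
\tfrac32Fr&=5-42x-175x^2+268x^3+204x^4+64x^5+2ix(1+2x)\sqrt{lUK}\,.
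\end{aligned}
\ee
The polynomial used to count the negative roots of (\ref{octic}) is
\be
\begin{aligned}
(5+y)^8P\Big(\frac{-1}{5+y}\Big)={}&7y^8+2933y^7-128340y^6-4319424y^5-43967232y^4\\
&-207505152y^3-486466560y^2-531505152y-214990848\,.
\end{aligned}
\ee

An orthonormal frame for the hypermultiplet fluctuations is
\be
\delta_1=\sqrt{9\kappa/8}\,\big(\sqrt{lU}+i\sqrt K\big)\,,\qquad\delta_2=3i\sqrt{\kappa e}\,.
\ee
Insert it in (\ref{hessian}), and let $\psi$ be $\sqrt3z$ with its phase chosen to make the coupling to $\varphi_1$ real and positive. The quantities $Nm^2$ are then the eigenvalues, relative to $|\psi|^2+\varphi_1^2+\varphi_2^2$, of
\be
\begin{aligned}
&18\,l^2|\psi|^2+\re(\Theta\psi^2)+2\,\re\big[\bar\psi\,(C_1\varphi_1+C_2\varphi_2)\big]\\
&\quad+4(7+10x+19x^2)\varphi_1^2+8\sqrt{2eK}\,\varphi_1\varphi_2+4e(5+x)\varphi_2^2\,,
\end{aligned}
\ee
where
\be
\begin{aligned}
\Theta&=\big[72\,l\,(1+13x+4x^2)-32i(2+x)\sqrt{lUK}\,\big]/d\,,\\
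C_1&=e\sqrt{32d/3}\,,\\
C_2&=\sqrt{4e/(3d)}\,\big[(5+13x)\sqrt K-3i(13+5x)\sqrt{lU}\,\big]\,.
\end{aligned}
\ee
The characteristic polynomial of this $4\times4$ matrix is (\ref{charpoly}).

\end{document}
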